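\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,geometry,natbib,indentfirst,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\title{A Short Proof that Pseudo-Reciprocity Characterizes Consensus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
\citet{sugiura} showed that, among weakly connected communication networks, the pseudo-reciprocal ones are exactly those on which the sure-thing principle forces consensus. We prove this theorem in about a page. The new ingredient is a decision function that reports a Condorcet winner among the bits an agent knows, with the network serving as the comparison between bits. It removes the hardest step of the original proof and yields disagreement at every state of the world.
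\end{abstract}

\section{Introduction}\label{sec:introduction}

Agents who keep listening to one another may still end up disagreeing. On which networks is this impossible? Following \citet{aumann}, \citet{gp} showed that Bayesians with a common prior come to agree by exchanging posteriors. \citet{cave} and \citet{bacharach} replaced posteriors with arbitrary decisions obeying the \textit{sure-thing principle} of \citet{savage}. \citet{pk} found that this principle is not enough when messages travel around a directed cycle, while \citet{krasucki}, \citet{muellerfrank}, and \citet{crescenzi} obtained consensus on connected networks with two-way links. \citet{sugiura} settled the question. Call a network \textit{pseudo-reciprocal} if repeatedly merging two groups that send messages to each other can leave no one-way link between groups. For weakly connected networks, this condition is necessary and sufficient for consensus.

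The difficult half is necessity. One must construct permanent disagreement among groups no two of which are linked in both directions. \citet[Lemma~8]{sugiura} gives each group a bit, lets it observe its own bit and those of its senders, and has all groups whose bit is $0$ take one shared decision. The sure-thing principle then imposes that decision on every disjoint union of the corresponding information cells, drawn from any mixture of groups. The main work is to show that no such union is also an event on which a different decision is required.

Our contribution is a decision function for which this problem does not arise. We keep Sugiura's states and partitions, and say that one bit \textit{beats} another if its group hears from the other's group. An agent reports the name and value of the bit that beats every other bit she knows. There is at most one such bit, because no two groups hear from each other. The sure-thing principle holds because a union of events reveals fewer bits, and a Condorcet winner survives the removal of rivals.\footnote{This is the familiar contraction property of choice; see \citet{sen}. Our rule has the same form as an example in \citet[Section~2.1]{sugiura}, which selects the best surely feasible decision under a linear order; here the comparison may be cyclic. The counterexample of \citet{pk}, as we recall it, has eight states and gives each of three agents two decisions of her own, so it is essentially the three-cycle case of our construction. We describe it from memory, and no proof relies on it.} For sufficiency we use Sugiura's induction on mergers and the Cave--Bacharach argument, both proved in full below. We do not need to show that mergers preserve reciprocity, that they can be continued to a single group, or that their order is irrelevant. The last fact comes out as a corollary.

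Sections~\ref{sec:preliminaries} and~\ref{sec:pseudo} recall the model and the network property. The statements are in Section~\ref{sec:results}, and their proofs, which rely on no outside result, are in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Basic notions}

The model is that of \citet{sugiura}. A \emph{network} is a loopless directed graph on a finite set $I$ of at least two agents. We write $i\to j$ when $i$ sends messages to $j$, and call $i$ a \emph{sender} of $j$.

A \emph{decision environment} consists of a non-empty set $\Omega$ of states, of any cardinality, a set $D$ of decisions, and a function $f:2^\Omega\to D$ used by all agents. A \emph{profile} $\Pi=(\Pi_i)_{i\in I}$ gives each agent a partition of $\Omega$. At state $\omega$, agent $i$ learns the cell $\Pi_i(\omega)$ containing $\omega$ and decides
\[
    f_i(\omega):=f(\Pi_i(\omega)).
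\]
The map $f_i:\Omega\to D$, which depends on the profile, is her \emph{decision rule}. The first assumption below is required of every decision environment. The second is in force except in Section~\ref{sec:local}.

\begin{assumption}[Sure-thing principle, STP]\label{ass:stp}
If $f$ takes the same value $d$ on all members of a non-empty family of pairwise disjoint non-empty events, then it takes the value $d$ on their union.
\end{assumption}

\begin{assumption}[Weak connectedness]\label{ass:connected}
Any two agents are joined by a path of links when directions are ignored.
\end{assumption}

\subsection{Communication and updating}

In one round, each agent $j$ hears the decisions of her senders and replaces her cell at each state $\omega$ by
\begin{equation}\label{eq:update}
    \Pi_j(\omega)\cap\bigcap_{i:\,i\to j}\{\omega'\in\Omega: f_i(\omega')=f_i(\omega)\}.
\end{equation}
Rounds are indexed by the ordinals. At a limit ordinal, each agent holds the coarsest common refinement of her earlier partitions. Since partitions only become finer and the profiles form a set, the process eventually stops at a fixed point of the update. Every fixed point is the outcome of some process, namely the one that starts there.

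\subsection{Consensus}

The intersection \eqref{eq:update} equals $\Pi_j(\omega)$ exactly when each sender's decision is constant on $\Pi_j(\omega)$. Thus $\Pi$ is a \emph{fixed point} if and only if
\begin{equation}\label{eq:fixed}
    f_i\text{ is constant on each cell of }\Pi_j\quad\text{whenever }i\to j.
\end{equation}

\begin{definition}\label{def:consensus}
The network \emph{ensures consensus between $i$ and $j$} if $f_i=f_j$ at every fixed point of every decision environment. It \emph{ensures consensus} if this holds for all $i,j\in I$.
\end{definition}

\section{Pseudo-reciprocity}\label{sec:pseudo}

For disjoint sets of agents $P$ and $Q$, write $P\to Q$ if some member of $P$ is a sender of some member of $Q$. A \emph{grouping} is a partition of $I$ into \emph{blocks}. Distinct blocks $P,Q$ form a \emph{mutual pair} if $P\to Q$ and $Q\to P$. A grouping is \emph{reciprocal} if any two of its blocks that are linked in one direction form a mutual pair.

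\begin{definition}\label{def:pseudo}
A \emph{merger} replaces the two blocks of a mutual pair by their union. A \emph{mutual minor} is a grouping reached from the grouping into singletons by zero or more mergers. The network is \emph{pseudo-reciprocal} if at least one mutual minor is reciprocal.
\end{definition}

\citet{sugiura} defines links between blocks recursively, letting a merged block inherit the links of its two parts. This gives the same relation as ours. The two agree on singletons, and ours obeys the same recursion: $P\cup Q\to R$ if and only if $P\to R$ or $Q\to R$, and likewise for incoming links.

\begin{example}\label{ex:cycle}
The cycle $1\to2\to3\to1$ allows no merger and has one-way links, so it is not pseudo-reciprocal. If the link $2\to1$ is added, then $\{1\}$ and $\{2\}$ can be merged, and the resulting grouping $\{\{1,2\},\{3\}\}$ is reciprocal.
\end{example}

\section{Results}\label{sec:results}

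\subsection{The characterization}

\begin{theorem}[{\citealp[Theorem~1]{sugiura}}]\label{thm:main}
Under Assumptions~\ref{ass:stp} and~\ref{ass:connected}, pseudo-reciprocity is necessary and sufficient for a network to ensure consensus.
\end{theorem}

\begin{remark}
Our counterexample is finite, like the original one, so the theorem also holds when only finite environments are admitted. Its agents disagree at every state, whereas those of the original example agree when all bits are $0$. Pseudo-reciprocity is therefore necessary even to guarantee that each fixed point has \emph{some} state at which everyone agrees.
\end{remark}

\subsection{Local consensus}\label{sec:local}

The same two lemmas that prove Theorem~\ref{thm:main} determine which pairs of agents must agree. They thereby recover Proposition~1 of \citet{sugiura} and the equivalence of (i) and (iii) in Theorem~2 of that paper.

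\begin{corollary}\label{cor:local}
Every network, weakly connected or not, has exactly one mutual minor without a mutual pair. Consensus is ensured between two agents if and only if they share a block of this minor.
\end{corollary}

\section{Proofs}\label{sec:proofs}

Lemma~\ref{lem:agree} gives sufficiency and Lemma~\ref{lem:disagree} gives necessity. Neither uses Assumption~\ref{ass:connected}.

\subsection{Fixed points and agreement}

Given a profile, call a set of agents \emph{unanimous} if all its members have the same decision rule.

\begin{lemma}\label{lem:agree}
At a fixed point, the union of a mutual pair of unanimous blocks is unanimous. Consequently, every block of every mutual minor is unanimous.
\end{lemma}

\begin{proof}
Let $P,Q$ be such a pair, with decision rules $x$ and $y$ respectively. Fix $\omega\in\Omega$ and put
\[
    E:=\{\omega'\in\Omega: x(\omega')=x(\omega)\text{ and }y(\omega')=y(\omega)\}.
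\]
Some $p\in P$ has a sender in $Q$, so $y$ is constant on each cell of $\Pi_p$ by \eqref{eq:fixed}. So is $x=f_p$. Hence $E$ is a non-empty union of cells of $\Pi_p$, each of which has $f$-value $x(\omega)$, and STP gives $f(E)=x(\omega)$. Exchanging $P$ and $Q$ gives $f(E)=y(\omega)$. Thus $x=y$. The second claim follows by induction on the number of mergers, since singletons are unanimous.
\end{proof}

\subsection{The Condorcet environment}

\begin{lemma}\label{lem:disagree}
If a grouping $\mathcal P$ has no mutual pair, then some finite decision environment has a fixed point at which agents in different blocks decide differently at every state.
\end{lemma}

\begin{proof}
Let $\Omega:=\{0,1\}^{\mathcal P}$, so that a state $\omega$ lists one bit $\omega_P$ for each block $P$. For a block $P$ and a non-empty event $E$, put
\[
    N(P):=\{P\}\cup\{Q\in\mathcal P\setminus\{P\}:Q\to P\},
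    \qquad
    K(E):=\{Q\in\mathcal P:\omega_Q\text{ is constant on }E\}.
\]
Say that $P$ \emph{wins} $E$ if
\[
    P\in K(E)\subseteq N(P).
\]
Two distinct winners of $E$ would form a mutual pair, so there is at most one. We may therefore take $D$ to be the disjoint union of $\mathcal P\times\{0,1\}$ and $2^\Omega$, and define
\[
    f(E):=
    \begin{cases}
        (P,b) & \text{if $P$ wins $E$ and $\omega_P=b$ on $E$},\\
        E & \text{if $E$ is empty or has no winner}.
    \end{cases}
\]

To check STP, let $U$ be the union of a non-empty family of non-empty events with common value $d$. If $d\in2^\Omega$, the family has only one member and there is nothing to prove. If $d=(P,b)$, then $\omega_P=b$ on $U$, and for any member $E$ of the family,
\[
    P\in K(U)\subseteq K(E)\subseteq N(P).
\]
Hence $P$ wins $U$ and $f(U)=(P,b)$.

Now let each agent $i$ in each block $P$ observe exactly the bits in $N(P)$:
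\[
    \Pi_i(\omega):=\{\omega'\in\Omega:\omega'_Q=\omega_Q\text{ for all }Q\in N(P)\}.
\]
The other bits vary freely on this cell, so $K(\Pi_i(\omega))=N(P)$ and
\[
    f_i(\omega)=(P,\omega_P).
\]
Agents in different blocks therefore never make the same decision. Finally, if $i\in P$ is a sender of $j\in Q$, then $P\in N(Q)$, whether or not $P=Q$. So $j$ observes $\omega_P$, and \eqref{eq:fixed} holds.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Sufficiency.} Take a reciprocal mutual minor and a fixed point of any decision environment. The two ends of a link lie either in one block or, by reciprocity, in the two blocks of a mutual pair. In both cases they have the same decision rule, by Lemma~\ref{lem:agree}. By weak connectedness, all agents have the same decision rule.

\emph{Necessity.} Starting from singletons, perform mergers until no mutual pair is left; this ends because each merger lowers the number of blocks. If the network is not pseudo-reciprocal, the resulting minor is not reciprocal and so has at least two blocks. Lemma~\ref{lem:disagree} then provides a fixed point without consensus.
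\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
A mutual minor $\mathcal P$ without a mutual pair exists, as just noted. Consensus is ensured within its blocks by Lemma~\ref{lem:agree}, and is not ensured across them by Lemma~\ref{lem:disagree}. Its blocks are thus the equivalence classes of the relation ``consensus is ensured between $i$ and $j$.'' This relation depends only on the network, so $\mathcal P$ is unique.
\end{proof}

\end{document}
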